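\documentclass[11pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}{Conjecture}
\newtheorem{problem}{Problem}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sech}{sech}

\begin{document}
\title{On the relative position of Stokes and Dirichlet eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the eigenvalues $\gamma_k$ of the Stokes operator with the eigenvalues $\lambda_k$ of the Dirichlet Laplacian. For plane domains, Kelliher proved that $\lambda_k<\gamma_k$ and left open whether $\lambda_{k+1}\le\gamma_k$, which is the Stokes version of a conjecture of Payne. We show that this is false for every $k$. More precisely, every finite ordering of the two spectra which is compatible with Kelliher's inequalities occurs for some smooth connected plane domain. The examples are built from thin annuli of variable width. We also find a substitute for the inequality $\lambda_2\le\gamma_1$: every domain of $\R^d$ satisfies $\gamma_1-\lambda_1\ge(\lambda_2-\lambda_1)/(d+1)$, and in no dimension can the factor $1/(d+1)$ be replaced by $9/10$. Payne's original conjecture, on the buckling of a plate, is not decided here.
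\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^d$, $d\ge2$, be a bounded open set with Lipschitz boundary. We call it a \emph{domain} when it is connected. The slow motions of a viscous fluid filling $\Omega$ are described by the Stokes eigenvalue problem
\begin{equation*}
\begin{cases}
-\Delta u+\nabla p=\gamma u\qquad&\text{in }\Omega,\\
\dv u=0&\text{in }\Omega,\\
u=0&\text{on }\partial\Omega.
\end{cases}
\end{equation*}
Its eigenvalues, repeated according to multiplicity, form a sequence
$$0<\gamma_1(\Omega)\le\gamma_2(\Omega)\le\cdots\to+\infty.$$
If $V(\Omega)=\{u\in H^1_0(\Omega;\R^d):\dv u=0\}$, they are given by
\begin{equation}\label{eMM}
\gamma_k(\Omega)=\min_{\substack{X\subset V(\Omega)\\ \dim X=k}}\ \max_{0\ne u\in X}\frac{\int_\Omega|\nabla u|^2dx}{\int_\Omega|u|^2dx}.
\end{equation}
The same formula with $H^1_0(\Omega)$ in place of $V(\Omega)$ gives the eigenvalues
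$$0<\lambda_1(\Omega)\le\lambda_2(\Omega)\le\cdots\to+\infty$$
of the Dirichlet problem
\begin{equation*}
\begin{cases}
-\Delta f=\lambda f\qquad&\text{in }\Omega,\\
f=0&\text{on }\partial\Omega.
\end{cases}
\end{equation*}

The comparison of these two sequences goes back to Payne \cite{P55}. He considered the buckling eigenvalues $\Lambda_k$ of a clamped plate, that is, the min-max values of $\int|\Delta\psi|^2/\int|\nabla\psi|^2$ on $H^2_0(\Omega)$. He proved that $\lambda_2\le\Lambda_1$ in the plane, and conjectured that $\lambda_{k+1}\le\Lambda_k$ for every $k$. We refer to \cite{A04}, \cite{F04}, \cite{L11} for this conjecture and its variants. In a simply connected plane domain the stream function identifies $\Lambda_k$ with $\gamma_k$. In a domain with holes one only has $\gamma_k\le\Lambda_k$, because the fluid may circulate around the holes. Adapting an argument of Filonov \cite{F05}, Kelliher \cite{K10} proved that every plane domain satisfies
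\begin{equation}\label{eK}
\lambda_k(\Omega)<\gamma_k(\Omega)\qquad\text{for all }k\ge1,
\end{equation}
and he left open whether
\begin{equation}\label{eP}
\lambda_{k+1}(\Omega)\le\gamma_k(\Omega).
\end{equation}
In any dimension, Zhang \cite{Z18} proved that $\lambda_1<\gamma_1$.

In this paper we show that \eqref{eP} is false for every $k$, and that \eqref{eK} is the only restriction on the order in which the low eigenvalues of the two problems can appear. The essential case is $k=1$. To study it we introduce, for a domain $\Omega$, the scale invariant functional
\begin{equation}\label{eF}
F(\Omega)=\frac{\gamma_1(\Omega)-\lambda_1(\Omega)}{\lambda_2(\Omega)-\lambda_1(\Omega)}.
\end{equation}
For $k=1$, inequality \eqref{eK} says that $F>0$ and inequality \eqref{eP} says that $F\ge1$.

Let us describe the results in the order in which they are proved. Section \ref{sV} shows where a counterexample cannot be found: $F\ge1$ for simply connected plane domains, and also for doubly connected ones with a rotational symmetry. In Section \ref{sT} we therefore turn to annuli without symmetry. Let $\T=\R/2\pi\mathbb Z$. Given $W\in C^\infty(\T)$ and a small $\epsilon>0$, we set, in polar coordinates,
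\begin{equation}\label{eOm}
\Omega_\epsilon=\Big\{(r,\theta):|r-1|<\frac{w(\theta)}2\Big\},\qquad w(\theta)=\frac{\pi}{\sqrt{\epsilon^{-2}+W(\theta)}}.
\end{equation}
We write $\overline W$ for the mean value of $W$, and $E_1(W)<E_2(W)\le\cdots$ for the eigenvalues of $-\frac{d^2}{d\theta^2}+W$ on $\T$.

\begin{theorem}\label{tT}
For every $W\in C^\infty(\T)$,
\begin{equation*}
\lim_{\epsilon\to0}F(\Omega_\epsilon)=F(W):=\frac{1+\overline W-E_1(W)}{E_2(W)-E_1(W)}.
\end{equation*}
Moreover $\frac23\le\inf_WF(W)<\frac9{10}$. In particular, there are smooth doubly connected plane domains for which $\gamma_1<\lambda_2$.
\end{theorem}

In Section \ref{sB} we prove that a fixed fraction of Payne's inequality survives for all domains. We also show that, from dimension three on, the inequality can fail without any hole.

\begin{theorem}\label{tB}
Let $d\ge2$. Every domain $\Omega\subset\R^d$ satisfies
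\begin{equation}\label{eLB}
F(\Omega)\ge\frac1{d+1},\qquad\text{that is,}\qquad\gamma_1(\Omega)\ge\frac{d\,\lambda_1(\Omega)+\lambda_2(\Omega)}{d+1}.
\end{equation}
On the other hand, there is a domain of $\R^d$ with $F<\frac9{10}$. If $d\ge3$ it can be chosen contractible.
\end{theorem}

Section \ref{sI} deals with the higher eigenvalues. Merge the sequences $(\lambda_k(\Omega))$ and $(\gamma_k(\Omega))$ into a single list $t_1\le t_2\le\cdots$. Let $s_1\cdots s_n$ be a word in the letters $\mathsf D$ and $\mathsf S$. We say that $\Omega$ \emph{realizes} this word if $t_1<\cdots<t_n<t_{n+1}$ and if, for $j\le n$, the number $t_j$ is a Dirichlet eigenvalue when $s_j=\mathsf D$ and a Stokes eigenvalue when $s_j=\mathsf S$.

\begin{theorem}\label{tI}
A word is realized by a plane domain if and only if each of its initial segments contains at least as many letters $\mathsf D$ as letters $\mathsf S$. The domain can be chosen smooth, with one hole for each letter $\mathsf S$. In particular, for every $k\ge1$ there is a smooth plane domain with $k$ holes such that
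\begin{equation*}
\lambda_1<\gamma_1<\lambda_2<\gamma_2<\cdots<\lambda_k<\gamma_k<\lambda_{k+1}.
\end{equation*}
\end{theorem}

All our plane examples rely on flows that circulate around a hole. They give no counterexample for the buckling problem, and we come back to this point at the end of the paper, together with some other questions. Throughout, $\|\cdot\|$ denotes an $L^2$ norm.

\section{Domains for which Payne's inequality holds}\label{sV}

The first case of the next proposition is Payne's theorem \cite{P55}. We recall his argument because the second case uses it.

\begin{proposition}\label{pV}
Let $\Omega$ be a plane domain which is either simply connected, or doubly connected and invariant under a rotation other than the identity. Then $\lambda_2(\Omega)\le\gamma_1(\Omega)$.
\end{proposition}

\begin{proof}
Let $u$ be an eigenfield for $\gamma_1$, extended by zero to $\R^2$. Then $u=\nabla^\perp\psi=(-\partial_2\psi,\partial_1\psi)$ for a unique compactly supported $\psi\in H^2(\R^2)$. If $\Omega$ has a hole, $\psi$ is constant on it, and we call this constant the flux of $u$.

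Assume first that there is no hole, or that the flux is zero. Then $\psi$, $\partial_1\psi$ and $\partial_2\psi$ are nonzero elements of $H^1_0(\Omega)$. From
$$\|\nabla\psi\|^2\le\|\psi\|\,\|\Delta\psi\|=\|\psi\|\,\|\nabla u\|=\sqrt{\gamma_1}\,\|\psi\|\,\|\nabla\psi\|$$
we see that the Rayleigh quotient of $\psi$ is at most $\gamma_1$. The same holds for at least one derivative $\partial_i\psi$, since $\sum_i\|\nabla\partial_i\psi\|^2=\gamma_1\sum_i\|\partial_i\psi\|^2$. Finally $\int\psi\,\partial_i\psi=\int\nabla\psi\cdot\nabla\partial_i\psi=0$, so the test space spanned by $\psi$ and $\partial_i\psi$ gives $\lambda_2\le\gamma_1$.

Assume now that $\Omega$ is doubly connected and invariant under a rotation $R\ne I$ about the origin. The eigenfield $u^R(x)=Ru(R^{-1}x)$ has stream function $\psi\circ R^{-1}$, hence the same flux as $u$. If $u^R\ne u$, the previous paragraph applies to $u-u^R$. If $u^R=u$, let $\phi$ be the first Dirichlet eigenfunction, which is invariant under $R$. The vector $\int_\Omega\phi u\,dx$ is fixed by $R$, so it vanishes. Both components of $u$ are then orthogonal to $\phi$, and again $\gamma_1\ge\lambda_2$.
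\end{proof}

\section{Doubly connected case: thin annuli}\label{sT}

We fix $W\in C^\infty(\T)$ and consider the domains \eqref{eOm}. The constants denoted by $C$ or implied by $O(\cdot)$ depend only on $W$. The width satisfies
\begin{equation}\label{eW}
\frac{\pi^2}{w^2}=\frac1{\epsilon^2}+W,\qquad w=\pi\epsilon\big(1+O(\epsilon^2)\big),\qquad w',\,w''=O(\epsilon^3).
\end{equation}
We define the variable $y$ by $r=1+w(\theta)y$, so that $\Omega_\epsilon$ corresponds to the fixed cylinder $Z=\T\times(-\frac12,\frac12)$. Since $dx=rw\,d\theta\,dy$, the map
$$Tf(\theta,y)=\sqrt{rw}\,f(r,\theta)$$
is an isometry from $L^2(\Omega_\epsilon)$ onto $L^2(Z)$. It sends $H^1_0(\Omega_\epsilon)$ onto $H^1_0(Z)$. We expand
\begin{equation}\label{eExp}
Tf=\sum_{n\ge1}a_n(\theta)\chi_n(y),\qquad\chi_n(y)=\sqrt2\,\sin\big(n\pi(y+\tfrac12)\big).
\end{equation}

\subsection{Expansion of the eigenvalues}

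We begin with the Dirichlet problem. Reductions of this type are well known for curved or narrow strips, see \cite{DE95}, \cite{FS09}. We give the proof because the estimate on the quadratic form is needed for the Stokes problem too.

\begin{lemma}\label{lD}
For small $\epsilon$ and every $f\in H^1_0(\Omega_\epsilon)$,
\begin{equation}\label{eForm}
\|\nabla f\|^2-\frac{\|f\|^2}{\epsilon^2}\ge\int_\T\Big[(1-C\epsilon)|a_1'|^2+\Big(W-\frac14-C\epsilon\Big)|a_1|^2\Big]d\theta+\frac1{\epsilon^2}\sum_{n\ge2}\|a_n\|^2.
\end{equation}
Moreover, for each fixed $k$,
\begin{equation}\label{eAD}
\lambda_k(\Omega_\epsilon)=\frac1{\epsilon^2}+E_k(W)-\frac14+o(1)\qquad\text{as }\epsilon\to0.
\end{equation}
\end{lemma}

\begin{proof}
Let $g=\sqrt r\,f$ and $G=Tf$. An integration by parts in $r$ gives
\begin{equation*}
\|\nabla f\|^2=\iint\Big(|\partial_rg|^2+\frac{|\partial_\theta g|^2-\frac14g^2}{r^2}\Big)dr\,d\theta.
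\end{equation*}
By the chain rule,
\begin{equation*}
\sqrt w\,\partial_rg=\frac{\partial_yG}w,\qquad\sqrt w\,\partial_\theta g=\partial_\theta G-\frac{w'}w\Big(y\,\partial_yG+\frac G2\Big).
\end{equation*}
By \eqref{eW} and the Poincar\'e inequality in $y$, the last term has norm at most $C\epsilon^2\|\partial_yG\|$ in $L^2(Z)$. Since $r^{-2}=1+O(\epsilon)$, we obtain
\begin{equation*}
\Big|\,\|\nabla f\|^2-\int_Z\Big(\frac{|\partial_yG|^2}{w^2}+|\partial_\theta G|^2-\frac{G^2}4\Big)d\theta\,dy\Big|\le C\epsilon\big(\|\partial_\theta G\|^2+\|\partial_yG\|^2\big).
\end{equation*}
We insert \eqref{eExp} and use the first identity of \eqref{eW}. It follows that $\|\nabla f\|^2-\epsilon^{-2}\|f\|^2$ lies between $\sum_nQ_n^-(a_n)$ and $\sum_nQ_n^+(a_n)$, where
\begin{equation*}
Q_n^\pm(a)=\int_\T\Big[(1\pm C\epsilon)|a'|^2+\Big(\frac{n^2-1}{\epsilon^2}+n^2(W\pm C\epsilon)-\frac14\Big)|a|^2\Big]d\theta.
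\end{equation*}
For $n\ge2$ we have $n^2-1\ge\frac34n^2$. Hence $Q_n^\pm(a)\ge\epsilon^{-2}\|a\|^2$ for all $n\ge2$ as soon as $\epsilon$ is small, and this proves \eqref{eForm}. It also shows that, for small $\epsilon$, the first $k$ eigenvalues of the direct sums $\bigoplus_nQ_n^\pm$ are those of $Q_1^\pm$. The $k$-th eigenvalue of $Q_1^\pm$ tends to $E_k(W)-\frac14$, so \eqref{eAD} follows from the min-max principle.
\end{proof}

We now come to the Stokes problem.

\begin{lemma}\label{lS}
As $\epsilon\to0$,
\begin{equation}\label{eAS}
\gamma_1(\Omega_\epsilon)=\frac1{\epsilon^2}+\overline W+\frac34+o(1).
\end{equation}
\end{lemma}

\begin{proof}
We denote by $(e_r,e_\theta)$ the polar frame.

\noindent{\bf Upper bound.} For $|y|\le\frac12$ and $0\le s\le1$ we define the smooth functions
\begin{equation*}
z(s)=\int_{-1/2}^{1/2}\frac{\cos\pi t}{\sqrt{1+st}}\,dt,\qquad\Psi(y,s)=\frac1{z(s)}\int_{-1/2}^y\frac{\cos\pi t}{\sqrt{1+st}}\,dt.
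\end{equation*}
Let $\psi(r,\theta)=\Psi(y,w(\theta))$. The field $u=\nabla^\perp\psi$ is divergence free, and $u=Ae_\theta+Be_r$ with
\begin{equation*}
A=\partial_r\psi=\frac{\cos\pi y}{w\,z(w)\sqrt r},\qquad B=-\frac{\partial_\theta\psi}r=\frac{w'}r\Big(\frac yw\,\partial_y\Psi-\partial_s\Psi\Big)(y,w).
\end{equation*}
For every $s$ we have $\Psi(-\frac12,s)=0$, $\Psi(\frac12,s)=1$ and $\partial_y\Psi(\pm\frac12,s)=0$. Thus $A$ and $B$ vanish on $\partial\Omega_\epsilon$, and $u\in V(\Omega_\epsilon)$.

As a function of $(r,\theta)$, the variable $y$ satisfies $\partial_ry=O(\epsilon^{-1})$ and $\partial_\theta y=O(\epsilon^2)$. Together with \eqref{eW}, this gives the uniform bounds
\begin{equation*}
A=O(\epsilon^{-1}),\qquad\partial_\theta A,\ \partial_rB=O(\epsilon),\qquad B,\ \partial_\theta B=O(\epsilon^2).
\end{equation*}
Therefore
\begin{equation}\label{eGrad}
|\nabla u|^2=|\partial_rA|^2+|\partial_rB|^2+\frac{(\partial_\theta B-A)^2+(\partial_\theta A+B)^2}{r^2}=|\partial_rA|^2+\frac{A^2}{r^2}+O(\epsilon).
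\end{equation}
We integrate over the radial section of $\Omega_\epsilon$ at angle $\theta$. First,
\begin{equation}\label{eM}
M(\theta):=\int A^2\,r\,dr=\frac1{2w\,z(w)^2}=\frac{1+O(\epsilon)}{2\pi\epsilon\,z(0)^2}.
\end{equation}
Next, $\sqrt r\,A$ is a multiple of $\cos\pi y$ on the section, so that
\begin{equation*}
\int\Big(|\partial_rA|^2+\frac{A^2}{r^2}\Big)r\,dr=\int\Big(\frac{\pi^2}{w^2}+\frac3{4r^2}\Big)A^2\,r\,dr=\Big(\frac1{\epsilon^2}+W(\theta)+\frac34+O(\epsilon)\Big)M(\theta).
\end{equation*}
By \eqref{eM} we have $\int_\T WM=(\overline W+O(\epsilon))\int_\T M$. The remainder in \eqref{eGrad} contributes only $O(\epsilon^2)$ to the integral. Hence
\begin{equation*}
\|\nabla u\|^2=\Big(\frac1{\epsilon^2}+\overline W+\frac34+O(\epsilon)\Big)\int_\T M\,d\theta.
\end{equation*}
Since $\|u\|^2\ge\int_\T M\,d\theta$, we conclude that $\gamma_1(\Omega_\epsilon)\le\epsilon^{-2}+\overline W+\frac34+O(\epsilon)$.

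\noindent{\bf Lower bound.} Take a sequence $\epsilon\to0$ along which $\gamma_1(\Omega_\epsilon)-\epsilon^{-2}$ tends to its lower limit, and let $u_\epsilon$ be a first eigenfield with $\|u_\epsilon\|=1$. We apply \eqref{eExp} and \eqref{eForm} to its two Cartesian components, so that the coefficients $a_n$ now take values in $\R^2$. The left-hand side of \eqref{eForm} is bounded above by the first part of the proof. Consequently $\sum_{n\ge2}\|a_n\|^2\to0$ and $a_1$ is bounded in $H^1(\T;\R^2)$. Along a subsequence,
\begin{equation*}
a_1\rightharpoonup a\ \text{ in }H^1(\T;\R^2),\qquad Tu_\epsilon\to a\,\chi_1\ \text{ in }L^2(Z;\R^2),\qquad\|a\|=1.
\end{equation*}

Let us identify $a$. For every function $h$ which is smooth near the unit circle, the condition $u_\epsilon\in V(\Omega_\epsilon)$ gives
\begin{equation*}
0=\frac1{\sqrt{\pi\epsilon}}\int_{\Omega_\epsilon}u_\epsilon\cdot\nabla h\,dx=\int_Z Tu_\epsilon\cdot\nabla h\,\sqrt{\frac{rw}{\pi\epsilon}}\,d\theta\,dy.
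\end{equation*}
The square root tends uniformly to $1$, and $\int\chi_1\,dy\ne0$. In the limit we get $\int_\T a\cdot\nabla h|_{r=1}\,d\theta=0$. We choose $h=(r-1)\zeta(\theta)$ and then $h=\zeta(\theta)$, with an arbitrary $\zeta\in C^\infty(\T)$. The first choice shows that $a\cdot e_r=0$, and the second that $a\cdot e_\theta$ is constant. Thus $a=\pm e_\theta/\sqrt{2\pi}$. By \eqref{eForm} and weak lower semicontinuity,
\begin{equation*}
\liminf_{\epsilon\to0}\Big(\gamma_1(\Omega_\epsilon)-\frac1{\epsilon^2}\Big)\ge\int_\T\Big[|a'|^2+\Big(W-\frac14\Big)|a|^2\Big]d\theta=1+\overline W-\frac14.\qedhere
\end{equation*}
\end{proof}

\begin{remark}
The two lemmas show how \eqref{eP} can fail. The same flux crosses every section of the annulus, so $\gamma_1$ sees only the mean value of $W$. A localized well, that is, a slight bulge of the annulus, can lower this mean value a great deal while trapping a single Dirichlet eigenfunction. It then has a limited effect on $\lambda_2$.
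\end{remark}

\subsection{The limit functional $F(W)$}

The quantities $\overline W$, $E_k(W)$ and $F(W)$ make sense for continuous $W$, and they are continuous under uniform convergence. We use the classical one-soliton well, restricted to a period.

\begin{lemma}\label{lW}
Let $W_0(\theta)=-2\pi^2\sech^2(\pi\theta)$ for $|\theta|\le\pi$, seen as a continuous function on $\T$. Then $F(W_0)<\frac9{10}$.
\end{lemma}

\begin{proof}
We write $E_k=E_k(W_0)$ and $\Gamma=1+\overline{W_0}$. A direct integration gives
$$\Gamma=1-2\tanh(\pi^2)<0.$$
Testing with a constant function shows that $E_1\le\overline{W_0}<\Gamma$.

\noindent{\bf Step 1.} We prove that $E_2\ge0$. The function $h(\theta)=\tanh(\pi\theta)$ solves $h''=W_0h$, and $h$ and $h'$ are positive on $(0,\pi]$. Let $v\in H^1(\T)$ with $v(0)=0$. Then $v^2h'/h\to0$ as $\theta\to0$, and an integration by parts yields
\begin{equation*}
\int_0^\pi\big(|v'|^2+W_0v^2\big)d\theta=\int_0^\pi\Big(v'-\frac{h'}h\,v\Big)^2d\theta+\frac{h'(\pi)}{h(\pi)}\,v(\pi)^2\ge0.
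\end{equation*}
By symmetry the integral over $(-\pi,0)$ is also nonnegative. The quadratic form is thus nonnegative on a subspace of codimension one, and $E_2\ge0$.

\noindent{\bf Step 2.} We bound $E_1$ from below. Let $\delta=\sech^2(\pi^2)$ and
$$\varphi(\theta)=\sech(\pi\theta)+\delta\cosh(\pi\theta),\qquad|\theta|\le\pi.$$
This function is even and positive, and $\varphi'=\pi\sinh(\pi\theta)\big(\delta-\sech^2(\pi\theta)\big)$ vanishes at $\pm\pi$. Hence $\varphi\in H^2(\T)$. Furthermore
\begin{equation*}
-\varphi''+W_0\varphi=-\pi^2\varphi-2\pi^2\delta\sech(\pi\theta)\ge-\pi^2(1+2\delta)\varphi.
\end{equation*}
Integrating against the positive first eigenfunction, we find $E_1\ge-\pi^2(1+2\delta)$.

\noindent{\bf Step 3.} Since $E_1<\Gamma<0$, the function $E\mapsto(E-\Gamma)/(E-E_1)$ is increasing on $[0,+\infty)$. The first two steps give
\begin{equation*}
1-F(W_0)=\frac{E_2-\Gamma}{E_2-E_1}\ge\frac{-\Gamma}{-E_1}\ge\frac{2\tanh(\pi^2)-1}{\pi^2(1+2\delta)}\ge\frac{1-2\delta}{\pi^2(1+2\delta)},
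\end{equation*}
where we used $\tanh(\pi^2)\ge\tanh^2(\pi^2)=1-\delta$. As $\delta<4e^{-2\pi^2}<10^{-4}$ and $\pi^2<9.9$, the last quantity is larger than $\frac1{10}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tT}]
The limit of $F(\Omega_\epsilon)$ follows from \eqref{eAD} and \eqref{eAS}. By Lemma \ref{lW}, every smooth $W$ which is uniformly close enough to $W_0$ satisfies $F(W)<\frac9{10}$.

For the lower bound, recall that $E_1+E_2+E_3$ is at most the sum of the energies of any three orthonormal functions. The normalized functions $1$, $\cos\theta$, $\sin\theta$ give
$$E_1+2E_2\le E_1+E_2+E_3\le2+3\overline W.$$
Hence $2(E_2-E_1)\le2+3(\overline W-E_1)<3(1+\overline W-E_1)$, that is, $F(W)>\frac23$.
\end{proof}

\section{General case: bounds for the infimum of $F(\Omega)$}\label{sB}

To change the topology of our examples, here and in the next section, we need the following standard stability property.

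\begin{lemma}\label{lC}
Let $\omega\subset\R^d$ be a bounded Lipschitz open set, not necessarily connected. Let $U_\delta\supset\omega$ be Lipschitz open sets, contained in a fixed ball, such that $|U_\delta\setminus\omega|\to0$ as $\delta\to0$. Then, for every $k$,
$$\gamma_k(U_\delta)\to\gamma_k(\omega),\qquad\lambda_k(U_\delta)\to\lambda_k(\omega).$$
\end{lemma}

\begin{proof}
Since $V(\omega)\subset V(U_\delta)$, we have $\gamma_k(U_\delta)\le\gamma_k(\omega)$. Take a sequence $\delta\to0$ along which $\gamma_k(U_\delta)$ tends to its lower limit $L$. Extend by zero $k$ orthonormal eigenfields associated with $\gamma_1(U_\delta),\dots,\gamma_k(U_\delta)$. Along a subsequence they converge, weakly in $H^1$ and strongly in $L^2$, to orthonormal divergence free fields $u_1,\dots,u_k$.

The $L^1$ norm of each eigenfield outside $\omega$ is at most $|U_\delta\setminus\omega|^{1/2}$, so the $u_j$ vanish almost everywhere outside $\omega$. As $\omega$ is Lipschitz, they belong to $V(\omega)$. By lower semicontinuity, $\|\nabla u\|^2\le L\|u\|^2$ on their span, and \eqref{eMM} gives $\gamma_k(\omega)\le L$. The proof for $\lambda_k$ is the same.
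\end{proof}

\begin{proof}[Proof of Theorem \ref{tB}]
We treat the two assertions separately.

\noindent{\bf Lower bound.} Let $\phi>0$ be the first Dirichlet eigenfunction of $\Omega$, with $\|\phi\|=1$, and let $g=\lambda_2-\lambda_1$. For scalar or vector valued $u\in H^1_0$ we set
$$q(u)=\|\nabla u\|^2-\lambda_1\|u\|^2,\qquad m(u)=\int_\Omega\phi\,u\,dx.$$
Expanding each component in Dirichlet eigenfunctions, we have
\begin{equation}\label{eGap}
\|u\|^2-|m(u)|^2\le\frac{q(u)}g.
\end{equation}
We will show that $q(u)$ also controls $m(u)$ when $u$ is divergence free.

Let $e$ be a unit vector, and let $\ell(x)=e\cdot x-c$, with $c$ chosen so that $\int_\Omega\ell\phi^2dx=0$. The product $\ell\phi$ is the test function of Payne, P\'olya and Weinberger \cite{PPW56}. Multiplying the equation of $\phi$ by $\ell^2\phi$ gives $q(\ell\phi)=\int_\Omega\phi^2|\nabla\ell|^2dx=1$. Thus, by \eqref{eGap},
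\begin{equation}\label{eVar}
\|\ell\phi\|^2\le\frac1g.
\end{equation}

Now let $u\in C_c^\infty(\Omega;\R^d)$ and $b=u/\phi$. Multiplying the equation of $\phi$ by $|u|^2/\phi$, we obtain
\begin{equation}\label{eGS}
q(u)=\int_\Omega\phi^2|\nabla b|^2dx\ge\frac1d\int_\Omega\phi^2(\dv b)^2dx.
\end{equation}
Moreover
$$\dv(\phi u)=\phi\dv u+u\cdot\nabla\phi,\qquad\phi^2\dv b=\phi\dv u-u\cdot\nabla\phi,$$
so that $\dv(\phi u)=2\phi\dv u-\phi^2\dv b$. It follows that
\begin{equation*}
e\cdot m(u)=-\int_\Omega\ell\dv(\phi u)\,dx=\int_\Omega\ell\phi\,\big(\phi\dv b-2\dv u\big)dx.
\end{equation*}
We apply the Cauchy--Schwarz inequality, then \eqref{eVar} and \eqref{eGS}. Since $e$ is arbitrary,
\begin{equation}\label{eMean}
|m(u)|\le\frac1{\sqrt g}\Big(\sqrt{d\,q(u)}+2\|\dv u\|\Big).
\end{equation}
Both sides are continuous for the $H^1$ norm, so \eqref{eMean} holds on all of $H^1_0(\Omega;\R^d)$.

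Finally, let $u$ be a first Stokes eigenfield with $\|u\|=1$. Then $\dv u=0$ and $q(u)=\gamma_1-\lambda_1$. Adding \eqref{eGap} to the square of \eqref{eMean}, we get $1\le(d+1)(\gamma_1-\lambda_1)/g$, which is \eqref{eLB}.

\noindent{\bf Upper bound.} By Theorem \ref{tT}, there is an annulus $\Omega_0$ of the form \eqref{eOm} with $F(\Omega_0)<\frac9{10}$. This settles the case $d=2$. For $d\ge3$, let $B\subset\R^{d-2}$ be a ball centred at the origin, so small that
$$\lambda_2(B)-\lambda_1(B)\ge\lambda_2(\Omega_0)-\lambda_1(\Omega_0),$$
and let $\omega=\Omega_0\times B$. Separation of variables gives $\lambda_j(\omega)=\lambda_j(\Omega_0)+\lambda_1(B)$ for $j=1,2$. Let $u$ be a first Stokes eigenfield of $\Omega_0$, and $\chi$ a first Dirichlet eigenfunction of $B$. The field $(x,x')\mapsto(\chi(x')u(x),0)$ belongs to $V(\omega)$ and shows that $\gamma_1(\omega)\le\gamma_1(\Omega_0)+\lambda_1(B)$. Hence $F(\omega)\le F(\Omega_0)$.

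It remains to close the hole with a thin layer. Let $\widehat\Omega_0$ be the star-shaped region enclosed by the outer boundary of $\Omega_0$, and let
$$U_\delta=\omega\cup\big(\widehat\Omega_0\times\delta B\big),\qquad0<\delta<1.$$
This is a Lipschitz domain. Scaling the variable $x'$ retracts it onto $\widehat\Omega_0\times\{0\}$, so it is contractible. By Lemma \ref{lC}, $F(U_\delta)<\frac9{10}$ for small $\delta$.
\end{proof}

\section{Orderings of the two spectra and open questions}\label{sI}

\subsection{Realization of a given ordering}

The idea is to combine annuli of different thicknesses whose eigenvalues accumulate geometrically below the level $1$.

\begin{proof}[Proof of Theorem \ref{tI}]
The condition is necessary by \eqref{eK}. Conversely, let $s_1\cdots s_n$ be a word which satisfies it. For each $l$, the $l$-th letter $\mathsf S$, if there is one, comes after the $l$-th letter $\mathsf D$, and we pair these two letters. Every unpaired letter is a $\mathsf D$.

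By Theorem \ref{tT} we can fix $W\in C^\infty(\T)$ with $F(W)<\frac9{10}$. The numbers
$$\alpha=1+\overline W-E_1(W),\qquad\beta=E_2(W)-1-\overline W$$
then satisfy $\alpha>0$ and $\beta>\alpha/9$. We put $\tau_j=-10^{-j}$, and we let $\eta>0$ be a small parameter.

\noindent{\bf Step 1: paired letters.} Consider a pair $s_i=\mathsf D$, $s_j=\mathsf S$, where $i<j$. We define $\epsilon$ by $\alpha\epsilon^2=\eta(\tau_j-\tau_i)$. By Lemmas \ref{lD} and \ref{lS},
\begin{equation*}
\frac{\gamma_1(\Omega_\epsilon)}{\lambda_1(\Omega_\epsilon)}=1+\alpha\epsilon^2+o(\epsilon^2),\qquad\frac{\lambda_2(\Omega_\epsilon)}{\lambda_1(\Omega_\epsilon)}=1+(\alpha+\beta)\epsilon^2+o(\epsilon^2).
\end{equation*}
Let $\omega_i$ be the dilate of $\Omega_\epsilon$ for which $\lambda_1(\omega_i)=1+\eta\tau_i$. As $\eta\to0$,
\begin{equation*}
\gamma_1(\omega_i)=1+\eta\tau_j+o(\eta),\qquad\lambda_2(\omega_i)=1+\eta\Big(\tau_j+\frac\beta\alpha(\tau_j-\tau_i)\Big)+o(\eta).
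\end{equation*}
The last bracket is positive, because $\tau_j-\tau_i\ge9|\tau_j|$ and $\beta/\alpha>\frac19$. Using \eqref{eK}, we obtain $\gamma_2(\omega_i)>\lambda_2(\omega_i)>1$ for small $\eta$.

\noindent{\bf Step 2: unpaired letters.} If $s_i=\mathsf D$ is unpaired, let $\omega_i$ be the disk with $\lambda_1(\omega_i)=1+\eta\tau_i$. The ratio $\lambda_2/\lambda_1$ of a disk is a fixed number larger than $1$. By Proposition \ref{pV}, $\gamma_1(\omega_i)\ge\lambda_2(\omega_i)>1$ for small $\eta$.

\noindent{\bf Step 3: gluing.} Place the sets $\omega_i$ in a row, far from each other, and let $\omega$ be their union. Each of the two spectra of $\omega$ is the union of the corresponding spectra of the components. For small $\eta$, the merged list of $\omega$ therefore has exactly $n$ terms in $(0,1]$. They are
$$t_j=1+\eta\tau_j+o(\eta),\qquad j=1,\dots,n,$$
and $t_j$ has the type prescribed by $s_j$. Since $\tau_1<\cdots<\tau_n<0$, we can fix $\eta$ so that $\omega$ realizes the word.

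We now join the outer boundaries of consecutive components by channels of width $\delta$, and we round off the corners. This gives smooth connected sets $U_\delta\supset\omega$ with $|U_\delta\setminus\omega|\to0$, whose only holes are those of the annuli. Realizing a word amounts to finitely many strict inequalities between eigenvalues. By Lemma \ref{lC}, they hold for $U_\delta$ when $\delta$ is small.

The last assertion of the theorem corresponds to the word $(\mathsf{DS})^k\mathsf D$.
\end{proof}

\subsection{Open questions}

The stream function used in Lemma \ref{lS} equals $0$ on one boundary curve and $1$ on the other, so it does not belong to $H^2_0(\Omega_\epsilon)$. For this reason our results neither prove nor disprove the following statement, which includes \eqref{eP} for simply connected plane domains.

\begin{conjecture}[Payne \cite{P55}]
Every plane domain satisfies $\lambda_{k+1}\le\Lambda_k$ for all $k\ge1$.
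\end{conjecture}

In the plane, the infimum of $F$ lies in $[\frac13,\frac9{10})$ by Theorem \ref{tB}, while the limits along the annuli \eqref{eOm} stay above $\frac23$.

\begin{problem}
Find the infimum of $F$ over plane domains, and decide whether it is attained. Is there a positive lower bound for $F$ which does not depend on the dimension?
\end{problem}

Our counterexample of index $k$ has $k$ holes, and we have not tried to reduce this number.

\begin{problem}
What is the smallest number of holes of a plane domain with $\gamma_k<\lambda_{k+1}$?
\end{problem}

\end{document}
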